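\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\esh}{\mathrm{esh}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ybox}{\boxtimes}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bv}{\mathbf{v}}

\title{Monodromy and $K$-theory of Schubert curves, orbit by orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The real components of a Schubert curve correspond to the orbits of a permutation $\omega$ of skew tableaux. Gillespie and Levinson showed that the genomic tableaux of the curve number at least $\sum_{\cO}(|\cO|-1)$, and conjectured that each orbit $\cO$ generates at least $|\cO|-1$ of them. We disprove this conjecture; the shortfall can be as large as $|\cO|^{1-o(1)}$.

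We then show that, after a correction in how vertical moves are counted, the inequality does hold orbit by orbit for every Schubert curve. The proof counts homomorphisms between invariant subspaces of nilpotent operators. It gives the original conjecture in Phase~1 for horizontal strips and in Phase~2 for vertical strips. We also disprove the conjectured extension of local evacuation-shuffling to arbitrary tableaux.
\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha,\beta,\gamma$ be partitions in a rectangle, of total size one less than its area. In the corresponding Grassmannian, impose these three Schubert conditions with respect to the flags osculating the rational normal curve at $0$, $1$ and $\infty$. The intersection is the \newword{Schubert curve} $\cS$.

Levinson \cite{Lev} showed that $\cS(\mathbb R)$ is a covering space of $\mathbb{RP}^1$. Its fiber is the set $X$ of pairs $(\ybox,T)$ filling $\gamma^c/\alpha$, where $\ybox$ is an inner corner and $T$ is a Littlewood--Richardson tableau of content $\beta$. Its monodromy is $\omega=\sh\circ\esh$, that is, evacuation-shuffling followed by a jeu de taquin slide. So the components of $\cS(\mathbb R)$ are the orbits of $\omega$. The holomorphic Euler characteristic is $\chi(\cS)=|X|-|K|$, where $K=K(\gamma^c/\alpha;\beta)$ is the set of ballot genomic tableaux of Pechenik and Yong \cite{PY}.

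Gillespie and Levinson \cite{GL,GLfull} computed $\esh$ by a local algorithm with two phases. They showed that, in either phase, the moves between non-adjacent squares are in bijection with $K$. This gave a combinatorial proof of Levinson's inequality
\begin{equation}\label{eq:global}
|K|\ \ge\ \sum_{\cO}\,(|\cO|-1),
\end{equation}
where $\cO$ runs over the orbits of $\omega$. Let $K_i(\cO)$ be the set of genomic tableaux generated along $\cO$ in Phase~$i$.

\begin{conjecture}[{\cite[Conjecture 6.1]{GL}}]\label{conj}
For every orbit $\cO$ and $i=1,2$, we have $|K_i(\cO)|\ge|\cO|-1$.
\end{conjecture}

They proved this for $i=1$ when $\beta$ has two rows, and for $i=2$ when $\beta$ has two columns. Later work has extended the local algorithm to orthogonal Grassmannians \cite{GLP}, to several boxes \cite{BM}, and to certain $d$-complete posets \cite{BG}. We know of no further progress on the conjecture.

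We prove two main theorems. The first is that Conjecture~\ref{conj} is false.

\begin{thm}\label{thm:false}
For every $d\ge1$, some Schubert curve has an orbit with $|K_1(\cO)|=|\cO|-d$. There are also arbitrarily large orbits with
\[|\cO|-|K_1(\cO)|\ \ge\ c\,|\cO|/(\log|\cO|)^4,\]
where $c>0$ is an absolute constant. The same statements hold for $K_2$.
\end{thm}

The smallest counterexample in our family has $72$ elements and generates $70$ genomic tableaux (Example~\ref{ex}).

The second theorem is a version of the conjecture that holds for all Schubert curves. Let $x\in X$ have transition step $s$, so that Phase~1 makes $s-1$ moves. The number of genomic tableaux it generates is $s-1$ minus the number of vertical slides \emph{in Phase~1}. We count the vertical slides on the return trip instead, and define
\[\wt(x)=(s-1)-\#\{\text{vertical slides made when $\sh$ is applied to }\esh(x)\}.\]
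We write $\wt(\cO)=\sum_{x\in\cO}\wt(x)$.

\begin{thm}\label{thm:true}
For every Schubert curve we have $\sum_{\cO}\wt(\cO)=|K|$, and every orbit satisfies
\[\wt(\cO)\ \ge\ |\cO|-1.\]
\end{thm}

Summing over the orbits recovers \eqref{eq:global}. Geometrically, the theorem writes $\chi(\cS)$ as a sum of explicit integers $|\cO|-\wt(\cO)$, one for each real component, each at most $1$. The bound is sharp, since equality holds when $\beta$ is a single row.

\begin{corollary}\label{cor}
Conjecture~\ref{conj} holds for $i=1$ if $\gamma^c/\alpha$ is a horizontal strip, and for $i=2$ if it is a vertical strip, with $\beta$ arbitrary. It also holds in the two-row and two-column cases of \cite{GL}.
\end{corollary}

Section~\ref{sec:background} recalls the local algorithm. Section~\ref{sec:K} proves the identity in Theorem~\ref{thm:true} and deduces the corollary, and Section~\ref{sec:modules} proves the inequality. The counterexamples are built in Section~\ref{sec:constructions}. In Section~\ref{sec:conjectures} we disprove the other conjecture of \cite{GL} and list some open questions.

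\section{Background}\label{sec:background}

\subsection{Tableaux and shuffling}
We follow \cite{Ful} for tableaux and jeu de taquin. Put $\nu=\gamma^c$, and write $\lambda\pm e_i$ for $\lambda$ with a square added to or removed from row $i$. Reading words list the rows from bottom to top, each from left to right. The \newword{suffix} of a square is the part of the word strictly after it. It is \newword{tied} for $(i,i+1)$ if these two letters occur in it equally often.

We use dual equivalence \cite{Hai}, applied to semistandard tableaux through their standardizations. A dual equivalence class of rectification shape $\mu$ contains exactly one standard tableau rectifying to each standard tableau of shape $\mu$. It contains exactly one Littlewood--Richardson tableau.

For $x=(\ybox,T)\in X$, the dual equivalence class of $\ybox\sqcup T$ determines $x$. The \newword{evacuation-shuffle} $\esh(x)$ is the unique pair $(T',\ybox)$, with $T'$ Littlewood--Richardson of content $\beta$, such that $T'\sqcup\ybox$ lies in this class. The map $\sh$ slides the $\ybox$ back to an inner corner by jeu de taquin.

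\subsection{Local evacuation-shuffling}
By \cite[Theorem 1.3]{GL}, $\esh$ is computed as follows, starting from $i=1$ and stopping when $i=\ell(\beta)+1$.
\begin{itemize}
\item \textbf{Phase 1.} If some $i$ precedes the $\ybox$ in reading order, exchange the $\ybox$ with the nearest one, increase $i$ by one, and repeat. Otherwise pass to Phase~2.
\item \textbf{Phase 2.} While the suffix of the $\ybox$ is not tied for $(i,i+1)$, exchange the $\ybox$ with the nearest $i$ after it. Then increase $i$ by one and repeat.
\end{itemize}
The \newword{transition step} $s$ is the value of $i$ when Phase~1 ends. We need three more facts from \cite[\S\S3--4]{GL}, proved in full in \cite{GLfull}.
\begin{enumerate}
\item[(G1)] The rectification shape of $\ybox\sqcup T$ is $\beta+e_s$. Phase~1 makes $s-1$ moves and Phase~2 makes $\beta_s$ moves.
\item[(G2)] Call a move a \newword{jump} if its two squares are not adjacent. As $x$ ranges over $X$, the jumps of either phase are in bijection with $K$. Thus $|K_i(\cO)|$ is the number of Phase~$i$ jumps along $\cO$.
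\item[(G3)] Let $X_i$ be the set of tableaux of content $\beta$ that occur when the $\ybox$ has passed the letters smaller than $i$ and no others. These tableaux are ballot. As $x$ ranges over $X$, each of them occurs exactly once during $\esh$ and exactly once during $\sh$.
\end{enumerate}

The next lemma is a form of the antidiagonal symmetry of \cite{GLfull}.

\begin{lemma}\label{lem:sym}
Reflect $\nu/\alpha$ in the antidiagonal and transpose $\beta$. There is a size-preserving bijection $\cO\mapsto\widetilde\cO$ between the orbits of the two problems that exchanges $|K_1|$ and $|K_2|$.
\end{lemma}

\begin{proof}
Give the $j$-th last $i$ of a tableau $T$ the label $(i,j)$. Reflection acts on dual equivalence classes and commutes with jeu de taquin. On Littlewood--Richardson tableaux it is the map $T\mapsto\widetilde T$ that reflects each square and changes its label from $(i,j)$ to $(j,i)$ \cite[\S2]{GLfull}. It therefore turns $\esh$ and $\sh$ into their inverses, and orbits into orbits.

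Let $\esh(\ybox,T)=(T',\ybox)$. The moves of the algorithm preserve labels and visit no square twice. So the successor of a square $b$ on the path of the $\ybox$ is the square of $T$ whose label is that of $b$ in $T'$. Hence the path for $(\ybox,\widetilde{T'})$ is the reflected path, traversed backwards. By (G1) its transition step is $\beta_s+1$, so the two phases are exchanged.
\end{proof}

\section{Connections to $K$-theory}\label{sec:K}

\begin{lemma}\label{lem:vert}
For $y\in X_i$, the following are equivalent:
\begin{enumerate}
\item[(a)] an $i$ lies directly below the $\ybox$;
\item[(b)] the next move of $\esh$ is a vertical Phase~1 slide past an $i$;
\item[(c)] $y$ is reached during $\sh$ by a vertical slide past an $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
When the $\ybox$ slides outward past the $i$'s, it makes one vertical slide if (a) holds and only horizontal slides otherwise. So (a) is equivalent to (c). Clearly (b) implies (a).

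Assume (a). The $i$ below the $\ybox$ is the nearest one preceding it, so we need only check that Phase~2 did not begin at a smaller letter. If it did, the suffix of the $\ybox$ is tied for $(i-1,i)$. Each $i-1$ to the left of the $\ybox$ in its row has an $i$ beneath it, and so does the $\ybox$. The part of the word beginning at the leftmost of these $i$'s then has more $i$'s than $(i-1)$'s. This contradicts ballotness.
\end{proof}

By (G3) and Lemma~\ref{lem:vert}, Phase~1 and $\sh$ make the same total number of vertical slides as $x$ ranges over $X$. So $\sum_x\wt(x)$ is the total number of Phase~1 jumps, which is $|K|$ by (G2). This proves the identity in Theorem~\ref{thm:true}.

\begin{proof}[Proof of Corollary~\ref{cor}, given Theorem~\ref{thm:true}]
By Lemma~\ref{lem:sym} it suffices to treat $K_1$. We show that $|K_1(\cO)|=\wt(\cO)$. In a horizontal strip this is clear, as there are no vertical slides.

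For any $\beta$, Lemma~\ref{lem:vert} shows that $\sh$ ends with a vertical slide past a $1$ exactly when the following $\esh$ begins with one. Also $\sh$ begins with a vertical slide past the letter $\ell(\beta)$ exactly when the preceding $\esh$ ends with one, since by (G3) the last stage of $\esh$ is a bijection. So for the letters $1$ and $\ell(\beta)$ the two counts of vertical slides agree on each orbit. If $\ell(\beta)\le2$ there are no other letters.
\end{proof}

\section{The orbit-by-orbit inequality}\label{sec:modules}

We realize each step of $\omega$ as three modifications of a nilpotent operator with an invariant subspace. We then follow the dimension of the space of homomorphisms from a fixed test object. Around an orbit, this dimension must return to its starting value.

\subsection{Pairs of nilpotent modules}
A \newword{module} is a finite-dimensional $\CC[t]$-module on which $t$ is nilpotent. Its \newword{type} is the partition whose parts are the sizes of its Jordan blocks. A \newword{pair} $M=(A\subseteq V)$ is a module with a submodule, and its type is the triple of types of $A$, $V/A$ and $V$. A morphism of pairs is a module map carrying submodule into submodule. The Krull--Schmidt theorem and Fitting's lemma hold for pairs. We write $\hom=\dim\Hom$. The array
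\[\bv(M)=\bigl(\dim t^i(A+t^jV)\bigr)_{i,j\ge0}\]
is additive on direct sums. It is a form of the Littlewood--Richardson sequence of Green and Klein \cite[Ch.~II]{Mac}.

Let $V$ have type $\rho$, and let $S$ be a standard tableau of shape $\rho$. Let $\cF_S$ be the set of complete flags $F$ of submodules such that the type of $F_i$ is the shape of $S_{\le i}$ for all $i$. We use two facts from van Leeuwen \cite[\S\S2--4]{vL}, the first due to Spaltenstein and Steinberg.
\begin{enumerate}
\item[(F1)] The closures of the $\cF_S$ are the irreducible components of the variety of complete flags of submodules. They all have dimension $n(\rho)=\sum(i-1)\rho_i$.
\item[(F2)] For general $F\in\cF_S$, the flag induced on $F_b/F_a$ lies in $\cF_R$, where $R$ is the rectification of the entries $a+1,\dots,b$ of $S$.
\end{enumerate}

Fix $a$. Let $\lambda$ be the shape of $S_{\le a}$ and $\mu$ the rectification shape of $S_{>a}$. In the variety of pairs $(A\subseteq V)$ of type $(\lambda,\mu,\rho)$, let $Z$ be the closure of the set of $(F_a\subseteq V)$ with $F$ general in $\cF_S$. It is irreducible and stable under the connected group $\mathrm{Aut}(V)$. The next lemma is essentially contained in \cite[\S4]{vL}.

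\begin{lemma}\label{lem:Z}
The variety $Z$ depends only on the dual equivalence class of $S_{>a}$. The general value of $\bv$ on $Z$ determines this class.
\end{lemma}

\begin{proof}
For standard tableaux $P,R$ of shapes $\lambda,\mu$, let $\cF(P,R)$ be the set of flags with $F_a\in Z$ that induce members of $\cF_P$ on $F_a$ and of $\cF_R$ on $V/F_a$. It is irreducible of dimension $\dim Z+n(\lambda)+n(\mu)$. For one choice of $(P,R)$ it contains a dense subset of $\cF_S$. So this dimension is $n(\rho)$, and every $\cF(P,R)$ is dense in a component. The skew part $S(R)$ of the tableau of that component is independent of $P$, rectifies to $R$, and gives the same $Z$.

For $i\le a$, the general type of $V/F_i$ does not depend on $R$. By (F2), the tableaux $S(R)$ therefore vacate the same squares in the same order under a common sequence of rectifying slides. So they are dual equivalent. As there is one for each $R$, they form the whole class.

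Finally, the flags of $V/A$ refining the chain $t^j(V/A)$ form a product of flag varieties of dimension $n(\mu)$. This is a component $\overline{\cF_R}$, for an $R$ depending only on $\mu$. For this $R$, the array $\bv$ gives the shapes in $S(R)$ that correspond to the submodules $A+t^jV$. The successive quotients of these submodules are killed by $t$. By (F2), the entries between two consecutive such shapes rectify to a column, so they run down a vertical strip. Thus $\bv$ determines $S(R)$.
\end{proof}

We write $Z(T)$ for the variety attached to the class of a skew tableau $T$.

\subsection{Three modifications}
Fix an orbit $\cO$ of size $N$. Let $x=(\ybox,T)\in\cO$ have transition step $s$, and let $\esh(x)=(T',\ybox)$. Let $r$ and $r'$ be the rows of the $\ybox$ before and after $\esh$. To $x$ we attach the three varieties
\[Z(T),\qquad Z(\ybox\sqcup T),\qquad Z(T'),\]
of types $(\alpha+e_r,\beta,\nu)$, $(\alpha,\beta+e_s,\nu)$ and $(\alpha,\beta,\nu-e_{r'})$. Listing them in order around the orbit gives varieties $Z_k$ for $k\in\mathbb Z/3N$. Let $\bv_k$ be the general value of $\bv$ on $Z_k$. By Lemma~\ref{lem:Z}, the type of $Z_k$ and the array $\bv_k$ together determine $k$.

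For each $k$ and \emph{every} pair $M=(A\subseteq V)$, we define a vector space $\Lambda_k(M)$, and a pair $M^\phi$ for each $\phi\in\Lambda_k(M)$. There are three cases, according to the three types above.
\begin{enumerate}
\item $\Lambda_k(M)$ consists of the functionals on $A$ vanishing on $tA$ and on $A\cap\ker t^{\alpha_r}$. We set $M^\phi=(\ker\phi\subseteq V)$.
\item $\Lambda_k(M)$ consists of the functionals on $B=V/A$ vanishing on $tB$ and on the kernel of $t^{\beta_s}$ in $B$. We set $M^\phi=(A\subseteq V')$, where $V'/A=\ker\phi$.
\item $\Lambda_k(M)$ consists of the elements of $\mathrm{Ext}^1_{\CC[t]}(V,\CC)=(\ker t)^*$ vanishing on $\ker t\cap t^{\nu_{r'}-1}V$. We set $M^\phi=(\widetilde A\subseteq\widetilde V)$, where $0\to\CC\to\widetilde V\to V\to0$ has class $\phi$ and $\widetilde A$ is the preimage of $A$.
\end{enumerate}
Each $\Lambda_k$ is a contravariant additive functor that depends only on the type of $Z_k$. Moreover,
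\begin{equation}\label{eq:sum}
(M\oplus I)^{(\phi,0)}\cong M^\phi\oplus I.
\end{equation}

\begin{lemma}\label{lem:dense}
For general $M\in Z_k$ and general $\phi\in\Lambda_k(M)$, the pair $M^\phi$ is isomorphic to a point of $Z_{k+1}$. The points so obtained are dense in $Z_{k+1}$.
\end{lemma}

\begin{proof}
The pairs $(M,\phi)$ form a vector bundle over $Z_k$. In cases (1) and (2), a general $\phi$ shortens a Jordan block of size $\alpha_r+1$ or $\beta_s+1$ respectively. In case (3), it lengthens a block of size $\nu_{r'}-1$. Every modification with this effect on types comes from some $\phi\in\Lambda_k(M)$. We thus get a chain in a module of type $\nu$, namely
\[\ker\phi\subset A\subseteq V,\qquad A\subseteq V'\subset V,\qquad\text{or}\qquad\CC\subseteq\widetilde A\subseteq\widetilde V.\]
Its successive quotients have types $(\alpha,\square,\beta)$, $(\alpha,\beta,\square)$ or $(\square,\alpha,\beta)$ respectively.

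Choose a standard tableau $S$ of shape $\nu$ as follows. In case (1), follow a tableau of shape $\alpha$ by $\ybox\sqcup T$. In case (2), follow it by $T'\sqcup\ybox$, which is dual equivalent to $\ybox\sqcup T$. In case (3), let $\omega(x)=(\ybox,T'')$. Take a straight tableau in which deleting the $1$ and rectifying vacates the square of this $\ybox$, and follow it by $T''$. Deleting the $1$ from $S$ and rectifying then turns $T''$ into $T'$.

By (F2), a general flag of $\cF_S$ refines one of the chains above, and it does so by flags in fixed components $\cF_P$ and $\cF_R$ of the quotients of types $\alpha$ and $\beta$. All such refinements, as $(M,\phi)$ varies, form an irreducible family of flags in a module of type $\nu$. By (F1), the closure of this family is $\overline{\cF_S}$. So $M^\phi$ is read off from a general flag of $\cF_S$. By the choice of $S$, it is a general point of $Z(\ybox\sqcup T)$, $Z(T')$ or $Z(T'')$ respectively.
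\end{proof}

All these constructions are defined over $\overline{\mathbb Q}$. Let $L\subset\CC$ be a countable algebraically closed field. Call $M$ \newword{generic in $Z_k$ over $L$} if it is isomorphic to a point lying in every nonempty $\mathrm{Aut}(V)$-stable open subset of $Z_k$ defined over $L$. Call $\phi$ \newword{generic} if its coordinates are algebraically independent over a field that contains $L$ and over which $M$ is defined. By Lemma~\ref{lem:dense}, if $M$ and $\phi$ are generic, then $M^\phi$ is generic in $Z_{k+1}$ over $L$.

\subsection{Counting homomorphisms}
For a pair $Y=(A_Y\subseteq V_Y)$ of type $(\lambda,\mu,\rho)$, define $c_k(Y)$ in the three cases to be
\[\#\{i:\lambda_i>\alpha_r\},\qquad\#\{i:\mu_i>\beta_s\},\qquad-\#\{i:\rho_i\ge\nu_{r'}\}.\]
Put $c(Y)=\sum_kc_k(Y)$. This is additive on direct sums.

\begin{lemma}\label{lem:sigma}
Let $Y$ be defined over $L$, let $M$ be generic in $Z_k$ over $L$, and let $\phi$ be generic. The dimension $\sigma_k(Y)$ of the cokernel of
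\[\Hom(Y,M)\longrightarrow\Lambda_k(Y),\qquad f\longmapsto f^*\phi,\]
depends only on $Y$ and $k$. Moreover $c(Y)=\sum_k\sigma_k(Y)$. In particular, $c(Y)\ge0$.
\end{lemma}

\begin{proof}
In cases (1) and (2), the kernel of the displayed map is $\Hom(Y,M^\phi)$, and $\dim\Lambda_k(Y)=c_k(Y)$. In case (3), $\Hom(Y,M^\phi)$ is an extension of this kernel by $\Hom(V_Y,\CC)$, and $\dim\Lambda_k(Y)=c_k(Y)+\hom(V_Y,\CC)$. So in all cases
\[\sigma_k(Y)=c_k(Y)+\hom(Y,M^\phi)-\hom(Y,M).\]
By genericity, $\hom(Y,M)$ is the minimum of $\hom(Y,-)$ on $Z_k$, and $\hom(Y,M^\phi)$ is its minimum on $Z_{k+1}$. These terms cancel when we sum over $k$.
\end{proof}

Put $\delta=|\cO|-\wt(\cO)$. Our goal is to show that $\delta\le1$. Let $U_0$ be the set of indices $k$ such that $Z_k$ has the same type as $Z_0$, and let $M$ be a pair of this type. In the three cases $c_k(M)$ equals $r-1$, $s-1$ or $-r'$, increased by $1$ exactly when $k\in U_0$.

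The number of vertical slides in $\sh$ is $r'$ minus the row of the $\ybox$ in $\omega(x)$. Summing over the orbit gives $\wt(\cO)=\sum_{x\in\cO}(r+s-r'-1)$. Hence
\begin{equation}\label{eq:cM}
c(M)=|U_0|-\delta.
\end{equation}
This already shows that $\delta\le|U_0|$. To finish, we find a direct summand $J$ of a suitable $M$ with $c(J)\ge|U_0|-1$.

\subsection{Proof of Theorem~\ref{thm:true}}
The idea is to start at all the indices in $U_0$ at once, and to run the modifications in parallel for as long as they affect only a common direct summand. The next lemma is one step of this process. It is a variant of the construction of right minimal morphisms \cite[\S I.2]{ARS}.

\begin{lemma}\label{lem:step}
Let $\Lambda$ be one of the functors above and $U$ a nonempty finite set. For $k\in U$, let $N_k=G\oplus I_k$ and $\phi_k=(\xi,\psi_k)\in\Lambda(N_k)$, where $G$ and $\xi$ do not depend on $k$. Then there are a nonempty set $U'\subseteq U$, a pair $Y$, and an element $\eta\in\Lambda(G\oplus Y)$ with the following properties.
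\begin{enumerate}
\item[(i)] For $k\in U'$, there is a pair $I'_k$ with $I_k\cong Y\oplus I'_k$ and $(N_k,\phi_k)\cong(G\oplus Y,\eta)\oplus(I'_k,0)$.
\item[(ii)] For $k\in U\setminus U'$, the map $\Hom(Y,N_k)\to\Lambda(Y)$ given by $f\mapsto f^*\phi_k$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $f:N_j\to N_k$ \emph{good} if $f^*\phi_k=\phi_j$ and $f$ restricts to the identity on $G$. Write $j\preceq k$ if a good map exists. This is a preorder on $U$. Choose $j$ maximal and put $U'=\{k:j\preceq k\}$, so that $k\preceq j$ for all $k\in U'$.

Take a good endomorphism of $N_j$ of minimal rank. By Fitting's lemma, a high power of it splits $N_j$ as the direct sum of its image $C\supseteq G$ and its kernel, and $\phi_j$ vanishes on the kernel. Thus the projection $\pi$ onto $C$ is good. Write $C=G\oplus Y$ and $\eta=\phi_j|_C$.

For $k\in U'$, take good maps $f:N_j\to N_k$ and $g:N_k\to N_j$. By minimality of the rank, $\pi gf$ restricts to an automorphism of $C$. So $N_k=f(C)\oplus\ker(\pi g)$. Since $\phi_k=(\pi g)^*\eta$, it vanishes on the second summand, and its restriction to the first corresponds to $\eta$. The Krull--Schmidt theorem now gives (i).

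If $\eta|_Y=f^*\phi_k$ for some $f:Y\to N_k$, then $f$ and the identity of $G$, preceded by $\pi$, give a good map $N_j\to N_k$. So $k\in U'$, which proves (ii).
\end{proof}

Choose pairs $M_k\in Z_k$ for $k\in U_0$, with algebraically independent generic coordinates. Then each $M_k$ is generic over a countable algebraically closed field $L_k$ over which all the others are defined. We construct nonempty sets $U_0\supseteq U_1\supseteq\cdots$ such that, for each $n$, there are pairs $G$, $J$ and $I_k$ $(k\in U_n)$ satisfying
\begin{enumerate}
\item[(a)] $M_k\cong J\oplus I_k$;
\item[(b)] $G\oplus I_k$ is generic in $Z_{k+n}$ over $L_k$;
\item[(c)] $c(J)\ge|U_0|-|U_n|$.
\end{enumerate}
For $n=0$, take $G=J=0$ and $I_k=M_k$.

Suppose the construction is done for $n$. By (a), the $I_k$ all have the same type. By (b), so do the $Z_{k+n}$ for $k\in U_n$, and hence they share one functor $\Lambda$. Choose $\xi\in\Lambda(G)$ and $\psi_k\in\Lambda(I_k)$ whose coordinates are algebraically independent over everything chosen so far. Apply Lemma~\ref{lem:step} and put $U_{n+1}=U'$. Replace $G$, $J$ and $I_k$ by
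\[(G\oplus Y)^\eta,\qquad J\oplus Y,\qquad I'_k.\]
Then (a) holds by (i), and (b) holds by (i), \eqref{eq:sum} and Lemma~\ref{lem:dense}.

For (c), let $k\in U_n\setminus U_{n+1}$. The pair $Y$ is a summand of $M_j$ for $j\in U_{n+1}$, and $j\ne k$. Since $L_k$ is algebraically closed, $Y$ is isomorphic to a pair defined over $L_k$. So (b) and (ii) give $\sigma_{k+n}(Y)\ge1$. By Lemma~\ref{lem:sigma}, $c(Y)\ge|U_n|-|U_{n+1}|$, which proves (c).

Now let $j$ and $k$ lie in every $U_n$. By (a), (b) and the additivity of $\bv$,
\[\bv_{k+n}-\bv_{j+n}=\bv_k-\bv_j\qquad\text{for all }n\ge0.\]
The left side sums to zero over $3N$ consecutive values of $n$. So $\bv_j=\bv_k$, and therefore $j=k$. Hence $U_n$ is a single index $k$ for large $n$. By \eqref{eq:cM}, (a), (c) and Lemma~\ref{lem:sigma},
\[|U_0|-\delta=c(M_k)=c(J)+c(I_k)\ge|U_0|-1.\]
Thus $\delta\le1$. \qed

\section{Construction of the counterexamples}\label{sec:constructions}

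We build an orbit that runs repeatedly through a fixed pattern of moves, with one jump too few in each repetition. No Phase~1 move ever touches a certain component $D$ of the shape. However, $\sh$ acts on $D$ by inverse promotion, and this keeps the orbit from closing. Let $\partial$ denote promotion of standard skew tableaux.

\begin{thm}\label{thm:construction}
Let $D$ be a skew shape with $m$ squares, and suppose some standard tableau of shape $D$ has period $d$ under $\partial^m$. Then some Schubert curve has an orbit with
\[|\cO|=d\,(m+1)(2m+3)\qquad\text{and}\qquad|K_1(\cO)|=|\cO|-d.\]
\end{thm}

\subsection{The shape and the tableaux}
Put $z_j=j(m+1)+1$. The shape $\nu/\alpha$ consists of the pieces
\[H,\ E_{-m},\ E_{-m+1},\ \dots,\ E_m,\]
placed from northeast to southwest with no two sharing a row or column.
\begin{itemize}
\item $H$ consists of bottom-justified columns of heights $z_0,z_1,\dots,z_{m+1}$, from left to right.
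\item $E_0=D$, and $E_m$ is a column of $m+1$ squares. Every other $E_i$ is a column of $|i|$ squares.
\end{itemize}
The union $E$ of the $E_i$ has $(m+1)^2$ squares. Let $\beta$ have one column of height $j(m+1)$ for each $1\le j\le m+2$.

For $0\le j\le m+1$, call the letters $z_j+1,\dots,z_j+m$ \newword{band $j$}. The \newword{standard filling} of $H$ has the entries $1,2,3,\dots$ down each column. It contains $m+2-j$ copies of $z_j$, and $m+1-j$ copies of $z_{j+1}$ and of each letter of band~$j$. Its content falls short of $\beta$ by exactly one copy of each band letter.

For $0\le p\le m+1$, let $R_p$ be the word of length $m$ whose $a$-th letter is
\[p-1\ \text{ if }a<p,\qquad0\ \text{ if }a=p,\qquad p-m\ \text{ if }a>p.\]
Let $W$ be the word $R_0R_1\cdots R_{m+1}$ followed by one more letter $m$. Each letter $i$ occurs $|E_i|$ times in $W$. For example, when $m=3$, writing $\bar\imath$ for $-i$,
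\[W=\bar3\,\bar3\,\bar3\quad0\,\bar2\,\bar2\quad1\,0\,\bar1\quad2\,2\,0\quad3\,3\,3\quad3.\]

An \newword{age filling} is a standard filling $P$ of $E$ by the \emph{ages} $0,1,\dots,(m+1)^2-1$ such that the indices of the pieces containing them, listed from oldest to youngest, form a cyclic rotation of $W$. For $0\le j\le m+1$, \newword{window $j$} is the set of squares of ages $jm,\dots,jm+m$. It corresponds to a cyclic factor of $W$ of length $m+1$.

The zeros of $W$ are at least $m+1$ apart. So a window contains at most one square of $D$, and its squares lie in distinct rows. There are two kinds of windows.
\begin{itemize}
\item \newword{Ordinary windows} are those that avoid the last letter of $W$. Such a window runs from the $a$-th letter of some $R_p$ to the $a$-th letter of $R_{p+1}$. The first of these letters is strictly smaller than the second, and both words are weakly decreasing. As ages increase down each column, \emph{the oldest square is the lowest of the squares of the window lying above the youngest}.
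\item \newword{Exceptional windows} have $a$ letters $m$ followed by $m+1-a$ letters $-m$, where $1\le a\le m+1$. Here \emph{age increases from top to bottom}. Consecutive squares are adjacent, except for one \newword{gap} when $a\le m$.
\end{itemize}

Given $P$, define $x(P)$ as follows. Give $H$ its standard filling and put the $\ybox$ in the square of age $0$. Put the letters of band $j$ in the squares of ages $jm+1,\dots,jm+m$, increasing from top to bottom. Within each piece the letters then increase with age, so the filling is semistandard. The letter counts in $H$ show that it is ballot. Thus $x(P)\in X$.

Let $P^+$ be the inverse promotion of $P$: delete the largest age, slide the hole inward, add $1$ to every age, and put $0$ in the hole. This rotates the word of $P$ by one step, so $P^+$ is again an age filling.

\subsection{The orbit}

\begin{lemma}\label{lem:round}
Suppose that $e$ of the $m+2$ windows of $P$ are exceptional, and that $e'$ of these have a gap. Then the first element after $x(P)$ in its orbit with the $\ybox$ in $E$ is $\omega^{1+e}x(P)=x(P^+)$. These $1+e$ steps make $e+e'$ Phase~1 jumps.
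\end{lemma}

\begin{proof}
Say that we are at \emph{stage $j$} if all of the following hold:
\begin{itemize}
\item $H$ has its standard filling, and the $\ybox$ is in the square of age $jm$;
\item each band $j'<j$ fills the squares of ages $j'm,\dots,j'm+m-1$, increasing downward, and the other bands have not moved;
\item the algorithm is about to apply Phase~2 with $i=z_j$.
\end{itemize}
Since $E$ contains no $1$, the algorithm for $x(P)$ starts at stage $0$. We show that stage $j$ leads to stage $j+1$. While the $\ybox$ is in $E$, its suffix contains all of $H$.

\emph{Suppose window $j$ is ordinary.} The letters of band $j$ above the $\ybox$ are $z_j+1,\dots,z_j+b$ for some $b\ge1$, and $z_j+b$ is in the oldest square. The suffix contains $m+2-j$ copies of each of $z_j,\dots,z_j+b$, and $m+1-j$ copies of each of $z_j+b+1,\dots,z_{j+1}$. So Phase~2 exchanges the $\ybox$ with the $z_j+b$ in $E$, and makes no other move until $i=z_{j+1}$. The band is still increasing downward, and we have reached stage $j+1$.

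\emph{Suppose window $j$ is exceptional.} No letter of band $j$ is above the $\ybox$, so the suffix is not tied for $(z_j,z_j+1)$. The $\ybox$ is exchanged with a $z_j$ in $H$. It stays in $H$ for the rest of Phase~2 and throughout $\sh$. We arrive at an element of the orbit in which $H$ contains the $\ybox$ and a ballot filling that lacks one $z_j$.

The shape $H$ with an inner corner removed is a rotated straight shape. Its only ballot filling has $1,2,3,\dots$ down each column. So the $\ybox$ must be at the top of the column of height $z_j$.

In the next step, Phase~1 slides the $\ybox$ down this column past $1,\dots,z_j-1$. The entries of $H$ that now precede it are smaller than $z_j$. So it jumps to the $z_j$ in $E$, which restores the standard filling of $H$. It is then exchanged with each letter of band $j$ in turn, moving down the window. This makes one more jump if the window has a gap, and none otherwise. The $\ybox$ ends in the oldest square. Since $E$ contains no $z_{j+1}$, Phase~1 ends with $i=z_{j+1}$, and we have reached stage $j+1$.

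At stage $m+2$ the algorithm stops, with the $\ybox$ in the oldest square of $E$. Then $\sh$ slides it inward within its piece. The letters there are ordered as the ages are, so the result is $x(P^+)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The map $P\mapsto x(P)$ is injective. Indeed, by Lemma~\ref{lem:round}, the pieces holding the $\ybox$ at its successive returns to $E$ spell out the word of $P$, and the letters determine the order of the ages within each piece.

The word $W$ contains a single $-1$, so its $(m+1)^2$ rotations are distinct. Applying $P\mapsto P^+$ a total of $(m+1)^2$ times restores the word, and acts by $\partial^{-m}$ on the standardized filling of $D$. So we may choose $P$ of period exactly $d(m+1)^2$.

During $(m+1)^2$ applications, each of the $m+2$ windows runs once through all the cyclic factors of $W$ of length $m+1$. Of these, $m+1$ are exceptional and $m$ have a gap. By Lemma~\ref{lem:round}, the number of steps of $\omega$ in this time is
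\[(m+1)^2+(m+2)(m+1)=2m^2+5m+3,\]
and the number of Phase~1 jumps is $(m+2)(2m+1)=2m^2+5m+2$. The orbit consists of $d$ such stretches.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Promotion permutes the $d$ standard tableaux of the hook shape $(d,1)$ in a single cycle. So $\partial^{d+1}$ does as well, and Theorem~\ref{thm:construction} with $D=(d,1)$ gives the first claim.

For the second, let $D$ be the disjoint union of the hooks $(p,1)$ over all primes $p\le y$. Then $m\le y^2$, and $\partial^m$ acts on the hook $(p,1)$ as $\partial^{p+1}$. So $d=\prod_{p\le y}p$, and $y=O(\log d)$ by Chebyshev's estimate. Hence $|\cO|/d=O(y^4)=O((\log|\cO|)^4)$.

The statements for $K_2$ follow from Lemma~\ref{lem:sym}.
\end{proof}

\begin{example}\label{ex}
Take $D=(2,1)$. Then $\beta=(5^4,4^4,3^4,2^4,1^4)$, the columns of $H$ have heights $1,5,9,13,17$, and $\cS$ lies in $G(32,\CC^{45})$. Give $H$ its standard filling, and fill $E_{-3},\dots,E_3$ as follows:
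\[
\begin{matrix}18\\19\\20\end{matrix}\qquad\quad
\begin{matrix}14\\15\end{matrix}\qquad\quad
\begin{matrix}10\end{matrix}\qquad\quad
\begin{matrix}6&11\\16&\end{matrix}\qquad\quad
\begin{matrix}12\end{matrix}\qquad\quad
\begin{matrix}7\\8\end{matrix}\qquad\quad
\begin{matrix}\ybox\\2\\3\\4\end{matrix}
\]
After $36$ steps of $\omega$, which make $35$ Phase~1 jumps, we obtain the same tableau with the $11$ and $16$ of $D$ interchanged. So $|\cO|=72$ and $|K_1(\cO)|=70$.
\end{example}

\section{Conjectures and questions}\label{sec:conjectures}

Gillespie and Levinson also conjectured \cite[Conjecture 6.3]{GL} that $\esh(\ybox,T)$ can be computed for an arbitrary standard or semistandard $T$ by exchanging the $\ybox$ with entries of weakly increasing value. Here $\esh$ means rectifying, sliding the $\ybox$ outward, and unrectifying. This conjecture is false as well.

\begin{proposition}
Take a shape of five squares, no two in the same row or column, with reading word $1\,\ybox\,3\,4\,2$. No sequence of exchanges of weakly increasing value computes its evacuation-shuffle.
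\end{proposition}

\begin{proof}
With $\ybox=0$, the word has insertion tableau with rows $\ybox\,2\,4$ and $1\,3$, and recording tableau with rows $1\,3\,4$ and $2\,5$. Sliding the $\ybox$ outward gives the rows $1\,2\,4$ and $3\,\ybox$. With $\ybox=5$, the word having this insertion tableau and the same recording tableau is $3\,1\,2\,\ybox\,4$. This is the evacuation-shuffle.

Two consecutive exchanges with the same entry cancel, so we may assume the values strictly increase. Both $1$ and $2$ must move, so they are the first two entries exchanged. That leaves $2$ in the first position for good, whereas the first entry should be $3$.
\end{proof}

Three questions remain open. First, is $|K_1(\cO)|\ge(1-o(1))|\cO|$ as $|\cO|\to\infty$? Theorem~\ref{thm:false} shows that the error term cannot be smaller than order $(\log|\cO|)^{-4}$. Second, Conjecture~\ref{conj} holds in Phase~1 when $\beta$ has two rows and can fail when it has twenty; where does it first fail? Third, is there a proof of Theorem~\ref{thm:true} that uses only tableaux?

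\end{document}
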